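\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Weights and monodromy of hyperplane arrangements]
{Local homotopies, weights and monodromy of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Lehrer proved that the monodromy of the Milnor fiber $F$ of a hyperplane arrangement acts trivially on the weight $2j$ quotient of $H^j(F,\Q)$. We give a short topological proof, which treats all degrees at once. An explicit formula shows that, locally on a compactification of $F$, the monodromy is homotopic to the inclusion. The theorem then follows from the definition of the weight filtration. The argument also applies to arrangements with multiplicities.
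\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ell_1,\dots,\ell_d$ be nonzero linear forms on $\C^{n+1}$, no two of them proportional, and let $\A$ be the arrangement of hyperplanes that they define in $\PP^n$. Put $Q=\ell_1\cdots\ell_d$. The Milnor fiber of $\A$ is the smooth affine variety $F=Q^{-1}(1)$, and its monodromy is
\[
h:F\to F,\qquad h(x)=\exp(2\pi i/d)\,x.
\]
As $h$ has finite order, each cohomology group splits as a sum of mixed Hodge structures
\begin{equation}\label{eq:split}
H^j(F,\Q)=H^j(F,\Q)_1\oplus H^j(F,\Q)_{\ne1},
\end{equation}
where the first summand is the kernel of $h^*-1$ and the second is its image.

The first summand is the cohomology of the complement of $\A$ in $\PP^n$, which is pure of weight $2j$, see \cite{L,Sh}. For line arrangements, Dimca and Papadima \cite{DP} and Budur, Dimca and Saito \cite{BDS} found that $H^1(F,\Q)_{\ne1}$ is pure of weight $1$. Dimca and Lehrer \cite{DL} then showed, for all $\A$ and all $j$, that the weight $2j$ is absent from the second summand.

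The proof in \cite{DL} reduces to $j=n$ by a Lefschetz theorem. It then uses a lemma of Saito \cite{Sa}, which rests on mixed Hodge modules, to pass from weights to the nilpotent monodromy operator on the nearby cycles of $Q$. Finally it bounds the order of this operator by blowing up the edges of $\A$. Kutler and Usatine \cite{KU} later recovered the result in top weight by determining the boundary complex of $F$, using tropical compactifications.

\bigskip

In this paper we deduce the theorem from an elementary property of the morphism
\begin{equation}\label{eq:rho}
\rho:F\to\PP^{d-1},\qquad
\rho(x)=\Bigl(\frac1{\ell_1(x)}:\dots:\frac1{\ell_d(x)}\Bigr).
\end{equation}
Neighbourhoods are always taken in the classical topology.

\begin{thm}\label{thm1}
Every point of $\PP^{d-1}$ has an open neighbourhood $B$ such that the inclusion of $\rho^{-1}(B)$ in $F$ and the restriction of $h$ to $\rho^{-1}(B)$ are homotopic as maps $\rho^{-1}(B)\to F$.
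\end{thm}

A class in $H^j(F,\Q)$ lies in $W_{2j-1}$ exactly when it vanishes locally on a normal crossing compactification of $F$. Theorem \ref{thm1} provides this vanishing for the classes $h^*\xi-\xi$, and so gives the result of Dimca and Lehrer.

\begin{thm}[{\cite[Theorem 1.3]{DL}}]\label{thm2}
For every hyperplane arrangement $\A$ in $\PP^n$ and every $j$ with $0<j\le n$, one has
\[
\Gr^W_{2j}H^j(F,\Q)_{\ne1}=0.
\]
\end{thm}

\begin{rk}\label{rem1}
(i) Beyond basic topology, the proof uses only Deligne's definition of $W$ and the theorem of Hironaka on which that definition rests. We need no description of the boundary of the compactification, and the intersection lattice of $\A$ plays no role. Nor do we use hyperplane sections or nearby cycles.

(ii) Killing twisted cohomology locally by means of a loop with nontrivial monodromy is a familiar device in nonresonance theorems, see \cite{Li,CDO,DSY}, and Theorem \ref{thm1} is in the same spirit. The map $\rho$ is also well known: the closure of its image is the reciprocal plane of $\A$, studied for instance in \cite{PrS}. No result of these papers is needed below.
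\end{rk}

The same argument allows multiplicities. Given positive integers $m_1,\dots,m_d$ with sum $e$, put $Q_m=\ell_1^{m_1}\cdots\ell_d^{m_d}$ and $F_m=Q_m^{-1}(1)$. Let $h_m:F_m\to F_m$ be multiplication by $\exp(2\pi i/e)$, and let a subscript $\alpha$ denote the $\alpha$-eigenspace of $h_m^*$.

\begin{thm}\label{thm3}
If $\alpha^{m_k}\ne1$ for $k=1,\dots,d$, then $\Gr^W_{2j}H^j(F_m,\C)_\alpha=0$ for all $j$.
\end{thm}

Example \ref{ex1} shows that the hypothesis cannot be weakened to $\alpha\ne1$.

\section{The weight filtration of a smooth variety}\label{sec2}

Let $U$ be a smooth quasi-projective complex variety. A \emph{good compactification} of $U$ is an open embedding $\iota:U\to Y$ in a smooth projective variety such that $Y\setminus U$ is a divisor with simple normal crossings. By Hironaka's theorem \cite{H}, any projective variety containing $U$ as a dense Zariski open subset is dominated by a good compactification, through a morphism which is the identity on $U$.

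Deligne's weight filtration is, up to a shift, the Leray filtration of $\iota$. That is, for any good compactification,
\begin{equation}\label{eq:W}
W_{j+k}H^j(U,\Q)=\im\{\HH^j(Y,\tau_{\le k}R\iota_*\Q)\to H^j(U,\Q)\},
\end{equation}
where $\tau$ is the canonical truncation; see \cite[(3.1.8), (3.2.4), (3.2.5)]{De} or \cite[Chapter 4]{PS}. In particular $W_{2j}H^j(U,\Q)=H^j(U,\Q)$. The case $k=j-1$ has the following standard reformulation.

\begin{prop}\label{prop1}
A class $\eta\in H^j(U,\Q)$ lies in $W_{2j-1}$ if and only if every point of $Y$ has an open neighbourhood $O$ such that $\eta|_{O\cap U}=0$. The same holds with complex coefficients.
\end{prop}

\begin{proof}
The cone of $\tau_{\le j-1}R\iota_*\Q\to\tau_{\le j}R\iota_*\Q$ is $R^j\iota_*\Q[-j]$, and $\HH^j(Y,\tau_{\le j}R\iota_*\Q)=H^j(U,\Q)$. Hence the sequence
\[
\HH^j(Y,\tau_{\le j-1}R\iota_*\Q)\to H^j(U,\Q)\to H^0(Y,R^j\iota_*\Q)
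\]
is exact. The image of the first map is $W_{2j-1}$ by \eqref{eq:W}. The kernel of the second consists of the classes that vanish locally on $Y$, since $R^j\iota_*\Q$ is the sheaf associated to $O\mapsto H^j(O\cap U,\Q)$. The proof over $\C$ is identical.
\end{proof}

\section{Monodromy and local homotopies}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}\label{subsec1}

We move each point once around one of the hyperplanes, and then rescale its path so that it stays in $F$.

Let $c\in\PP^{d-1}$. After renumbering the forms, we may assume that $c$ lies in the affine chart of points $b=(b_1:\dots:b_d)$ with $b_1=1$. In this chart $\rho(x)$ has coordinates $b_k=\ell_1(x)/\ell_k(x)$. Choose $v\in\C^{n+1}$ with
\[
\ell_1(v)=-1\qquad\text{and}\qquad 1+c_k\ell_k(v)\ne0\quad\text{for } k\ge2.
\]
This is possible because, for $k\ge2$, the form $\ell_k$ is not proportional to $\ell_1$, so that $1+c_k\ell_k$ does not vanish identically on the affine hyperplane $\ell_1=-1$. For $b$ in the chart, define a polynomial in one variable by
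\[
P_b(t)=\prod_{k=1}^d\bigl(1+t\,b_k\ell_k(v)\bigr).
\]
For $x\in F$ we have $\prod_k\ell_k(x)=1$, and therefore
\begin{equation}\label{eq:key}
Q\bigl(x+t\,\ell_1(x)v\bigr)
=\prod_{k=1}^d\bigl(\ell_k(x)+t\,\ell_1(x)\ell_k(v)\bigr)
=P_{\rho(x)}(t).
\end{equation}

We have $P_c(0)=1$, and by the choice of $v$ the point $t=1$ is a simple zero of $P_c$. Take a loop $\gamma:[0,1]\to\C\setminus P_c^{-1}(0)$, based at $0$, which goes once clockwise around this zero and around no other. Then $P_c\circ\gamma$ has winding number $-1$ about $0$. As $[0,1]$ is compact, there is an open neighbourhood $B$ of $c$ in the chart such that, for all $b\in B$, the loop $P_b\circ\gamma$ avoids $0$ and has winding number $-1$.

By homotopy lifting, there is a continuous function $\theta:\rho^{-1}(B)\times[0,1]\to\C$ with
\[
P_{\rho(x)}(\gamma(s))=\exp\theta(x,s),\qquad\theta(x,0)=0.
\]
The winding number gives $\theta(x,1)=-2\pi i$. Set
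\begin{equation}\label{eq:homotopy}
\Phi(x,s)=\exp\bigl(-\theta(x,s)/d\bigr)\cdot\bigl(x+\gamma(s)\ell_1(x)v\bigr).
\end{equation}
Since $Q$ is homogeneous of degree $d$, equation \eqref{eq:key} shows that $Q(\Phi(x,s))=1$. Thus $\Phi$ is a homotopy in $F$ from $\Phi(x,0)=x$ to $\Phi(x,1)=\exp(2\pi i/d)\,x=h(x)$. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{subsec2}

Let $Y$ be a good compactification of $F$ dominating the closure of the graph of $\rho$ in $\PP^{n+1}\times\PP^{d-1}$. Then $\rho$ extends to a morphism $\bar\rho:Y\to\PP^{d-1}$.

Let $\eta\in H^j(F,\Q)_{\ne1}$, and write $\eta=h^*\xi-\xi$. Given $y\in Y$, take the neighbourhood $B$ of $\bar\rho(y)$ provided by Theorem \ref{thm1}, and put $O=\bar\rho^{-1}(B)$. Homotopic maps induce the same map in cohomology, so $h^*\xi$ and $\xi$ have the same restriction to $O\cap F=\rho^{-1}(B)$. Hence $\eta|_{O\cap F}=0$. As $y$ was arbitrary, Proposition \ref{prop1} gives $\eta\in W_{2j-1}$, which proves the theorem. \qed

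\subsection{Proof of Theorem \ref{thm3}}\label{subsec3}

Define $\rho$ on $F_m$ by \eqref{eq:rho}. Repeat \ref{subsec1} with the same $v$ and $\gamma$, but with
\[
P_b(t)=\prod_{k=1}^d\bigl(1+t\,b_k\ell_k(v)\bigr)^{m_k}.
\]
Then $Q_m(x+t\,\ell_1(x)v)=P_{\rho(x)}(t)$ for $x\in F_m$, and the winding number is now $-m_1$. So \eqref{eq:homotopy}, with $e$ in place of $d$, is a homotopy in $F_m$ from the inclusion to $h_m^{m_1}$. Thus every point of $\PP^{d-1}$ has a neighbourhood $B$ such that the inclusion of $\rho^{-1}(B)$ is homotopic to the restriction of $h_m^{m_k}$ for some $k$.

If $h_m^*\eta=\alpha\eta$, it follows that $(\alpha^{m_k}-1)\eta$ vanishes on $\rho^{-1}(B)$, and hence so does $\eta$. As in \ref{subsec2}, Proposition \ref{prop1} gives $\eta\in W_{2j-1}$. \qed

\begin{ex}\label{ex1}
Take $n=1$ and $Q_m=x^2y(x+y)$. The curve $F_m$ has projective closure $x^2y(x+y)=z^4$, on which $h_m$ acts by $z\mapsto-iz$. At the point $(0:1:0)$ this closure has two branches, $x\sqrt{1+x}=\pm z^2$, and $h_m$ exchanges them. The curve is connected, since it is a cyclic cover of $\PP^1$ minus three points which is totally ramified at $y=0$. Residues therefore identify $\Gr^W_2H^1(F_m,\C)$ with the space of functions on the set of punctures whose values sum to zero. The function with values $1$ and $-1$ at the two exchanged punctures, and $0$ at the others, shows that $\Gr^W_2H^1(F_m,\C)_{-1}\ne0$. In particular, Theorem \ref{thm2} fails for non-reduced equations.
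\end{ex}

\end{document}
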